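\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Number fields with the same admissible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is admissible over a number field $K$ if it is the Galois group of a maximal subfield of a central division algebra over $K$. Sonn asked whether the admissible groups determine $K$, or at least its degree. We show that $K=\Q(\sqrt{-1},\sqrt{3+\sqrt{14}})$ and its quadratic extension $K(\sqrt5)$ have the same admissible groups, with the possible exception of nonsolvable groups of order congruent to $4$ modulo $8$. Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction removes the exception. We also prove an analogue of Gassmann's criterion: a condition on cycle types which is necessary and sufficient for two arbitrary number fields to have the same admissible groups away from finitely many primes. Finally, we show that equivalence by preadmissibility does not imply equivalence by admissibility.
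\end{abstract}

\maketitle

\section{Introduction}

Some invariants of a number field determine it, and others fail to do so in a way that is well understood. The absolute Galois group is of the first kind \cite{Uch}. The zeta function is of the second kind: by Gassmann's criterion, two fields share it exactly when every Galois automorphism has the same cycle type on their two sets of embeddings \cite{Per}. This paper concerns the invariant supplied by division algebras.

A finite group $G$ is \emph{$K$-admissible} if some central division algebra over $K$ has a maximal subfield which is Galois over $K$ with group $G$. Number fields with the same admissible groups are \emph{equivalent by admissibility}. The following problem goes back to Sonn \cite{Son85}.

\begin{prob}\label{sonn.prob}
Are number fields that are equivalent by admissibility isomorphic? Do they at least have the same degree?
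\end{prob}

Sonn proved that such fields have the same normal closure. Lochter \cite[Theorem 5]{Loc} proved that the degrees agree when one of them is a prime or $4$. In the other direction, Neftin \cite{N1} found fields $K\subsetneq L$ with the same admissible groups \emph{of odd order}, and conjectured that some pair $K\subsetneq L$ is equivalent by admissibility.

The link with local arithmetic is Schacher's criterion \cite{Sch}: $G$ is $K$-admissible if and only if there is a $G$-extension of $K$ in which, for each prime $p$ dividing $|G|$, two primes of $K$ have decomposition groups containing a $p$-Sylow subgroup. One calls $G$ \emph{$K$-preadmissible} if the local extensions required here exist. Patching local extensions into a global one is a Grunwald problem. We say that $G$ \emph{satisfies \textup{(BM)}} over $K$ if the Brauer--Manin obstruction is the only obstruction to weak approximation on $\SL_n/G$. Colliot-Th\'el\`ene's conjecture \cite{CT03} predicts that this always holds. It holds for nilpotent groups by Harpaz and Wittenberg \cite[Th\'eor\`eme B]{HW}, and for solvable groups by a recent preprint of Demeio \cite[Theorem 1.1]{De}.

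Call a finite group \emph{exceptional} if it is nonsolvable and its order is congruent to $4$ modulo $8$. Such a group has a composition factor $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$ (see \cite{Wal}), so its order is congruent to $12$ modulo $24$. Our first theorem proves the statement conjectured by Neftin for all other finite groups.

\begin{thm}\label{main.thm}
Let $K=\Q(\sqrt{-1},\sqrt{3+\sqrt{14}})$ and $L=K(\sqrt5)$, fields of degrees $8$ and $16$.
\begin{enumerate}
\item A finite group which is not exceptional is $K$-admissible if and only if it is $L$-admissible.
\item The same holds for every exceptional group which satisfies \textup{(BM)} over $K$ and $L$.
\end{enumerate}
Moreover, there are arbitrarily long towers of quadratic extensions of number fields in which any two members have these properties.
\end{thm}

Thus neither the solvable admissible groups, nor the admissible groups of all orders $n\not\equiv12\pmod{24}$, determine the degree. Under Colliot-Th\'el\`ene's conjecture, both parts of Problem \ref{sonn.prob} have a negative answer. We do not settle the problem unconditionally. The remaining case involves the inverse Galois problem for $\PSL_2(q)$, and Remark \ref{psl.rem} shows that these groups are present for every choice of fields.

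Our second theorem classifies all pairs of number fields, once finitely many primes are disregarded. Fixed points count as cycles of length $1$.

\begin{thm}\label{gassmann.thm}
Let $M/\Q$ be a finite Galois extension with group $\G$, and let $K=M^{\mH}$ and $L=M^{\mH'}$. The following are equivalent.
\begin{enumerate}
\item For some $N\ge1$, the fields $K$ and $L$ have the same admissible groups of order prime to $N$.
\item They have the same admissible groups of order prime to $2|\G|\disc(M)$.
\item For all $\sigma\in\G$ and all $a,b\geq1$, the element $\sigma$ has two cycles on $\G/\mH$, each of length divisible by $a$ or by $b$, if and only if it has two such cycles on $\G/\mH'$.
\end{enumerate}
\end{thm}

In particular, (3) is necessary for equivalence by admissibility. It implies that the second largest local degrees agree at unramified primes, which was the known necessary condition of this type (see \cite{Loc} and \cite[\S2.2]{N1}). When the ramification is mild, no primes need to be disregarded.

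\begin{thm}\label{exact.thm}
In Theorem \ref{gassmann.thm}, suppose that $M/\Q$ is tamely ramified with cyclic decomposition groups, and that $\pm1$ are the only roots of unity in $M$. Suppose also that for each prime $p$ dividing $2|\mH||\mH'|$, the decomposition group at $p$ is an $\ell$-group for some prime $\ell\neq p$. If \textup{(3)} holds, then a group which satisfies \textup{(BM)} over $K$ and $L$ is $K$-admissible if and only if it is $L$-admissible.
\end{thm}

For such $M$, condition (3) therefore characterizes the pairs with the same solvable admissible groups (by \cite{De}), and conjecturally the pairs that are equivalent by admissibility. Section \ref{a4.sec} gives an example of degrees $6$ and $12$. By the theorems of Sonn and Lochter, no field of degree less than $6$ is equivalent by admissibility to a field of another degree.

It was left open in \cite{N1} whether fields with the same preadmissible groups must have the same admissible groups. The answer is no.

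\begin{thm}\label{pre.thm}
There is a cubic extension $L/K$ of number fields such that $K$ and $L$ have the same preadmissible groups, while some $3$-group is $L$-admissible and not $K$-admissible.
\end{thm}

Theorems \ref{main.thm}, \ref{gassmann.thm} and \ref{pre.thm} do not use \cite{De}. Section \ref{equiv.sec} proves Theorems \ref{gassmann.thm} and \ref{exact.thm}, and reduces Theorem \ref{main.thm} to a statement on decomposition groups. Section \ref{constr.sec} constructs the fields. Section \ref{arith.sec} compares admissibility with local isomorphism and proves Theorem \ref{pre.thm}.

\section{Equivalence by admissibility}\label{equiv.sec}

For a field $F$ we write $G_F$ for its absolute Galois group, $\mu(F)$ for its group of roots of unity, and $\chi_p\colon G_F\to\Z_p^*$ for the cyclotomic character. Homomorphisms are continuous. Primes are finite; by Chebotarev's theorem, infinite places are never needed in Schacher's criterion. A homomorphism $G_K\to G$ \emph{interpolates} a family $\varphi_v\colon G_{K_v}\to G$, $v\in S$, if its restriction at each $v\in S$ is conjugate to $\varphi_v$.

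\subsection{Local realizations}

Call $G$ \emph{$p$-realizable} over $F$ if the image of some homomorphism $G_F\to G$ contains a $p$-Sylow subgroup. For $p$-adic fields, write $E\preceq F$ if every finite group that is $p$-realizable over $E$ is $p$-realizable over $F$. Restricting homomorphisms shows that $E\preceq F$ whenever $F/E$ is an extension of degree prime to $p$.

Call a $p$-group \emph{$K$-tame} if it has generators $x,y$ with $yxy^{-1}=x^t$ for some $t\in\chi_p(G_K)$. This is Liedahl's condition \cite{Lie}. It holds for cyclic groups.

\begin{lem}\label{tame.lem}
Let $P$ be a $p$-Sylow subgroup of $G$.
\begin{enumerate}
\item If $G$ is $p$-realizable over $K_v$ for some $v\nmid p$, then $P$ is $K$-tame.
\item If $P$ is $K$-tame, it is a Galois group over $K_v$ for infinitely many $v$.
\item If $P$ is metacyclic, it is a Galois group over every $p$-adic field.
\end{enumerate}
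\end{lem}

\begin{proof}
In (1), $P$ is the group of a tame extension of a finite extension $E$ of $K_v$. Take for $x$ a generator of inertia, for $y$ a Frobenius element, and for $t$ the size of the residue field of $E$. In (2), there are infinitely many $v\nmid p$ of norm congruent to $t$ modulo $|P|$, and the tame quotient of $G_{K_v}$ maps onto $P$. Part (3) is proved in \cite[\S2.3]{N1}.
\end{proof}

Say that $G$ is \emph{$K$-preadmissible at $p$} if it is $p$-realizable over $K_v$ for two primes $v$. By the lemma, this means that $P$ is $K$-tame, or that $G$ is $p$-realizable at two primes above $p$. In the first case the two primes can be chosen outside any finite set. So $G$ is $K$-preadmissible if and only if it is so at each $p$ dividing $|G|$, and then all the primes involved can be taken distinct. In that case we call the resulting finite family $(\varphi_v)$ a \emph{local datum} for $G$. A homomorphism interpolating a local datum is surjective, and shows that $G$ is $K$-admissible.

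Let $L/k$ be Galois with group $\G$, and let $D$ be the decomposition group of a prime of $k$. The primes of $L^{\mH}$ above it correspond to the orbits of $D$ on $\G/\mH$, and their completions are the fixed fields of the point stabilizers. The regular orbits are the split double cosets of \cite{N1}, where the following argument appears.

\begin{lem}\label{orbits.lem}
Let $K=L^{\mH}$ and $p\nmid|\mH|$. Suppose that the decomposition group of each prime of $k$ above $p$ has two regular orbits on $\G/\mH$. Then a group is $K$-preadmissible at $p$ if and only if it is $L$-preadmissible at $p$.
\end{lem}

\begin{proof}
Both fields have at least two primes above $p$. By parts (1) and (3) of Lemma \ref{tame.lem}, only such primes need be considered. If $w\mid v\mid p$ are primes of $L$ and $K$, then $K_v\preceq L_w$. Conversely, each $L_w$ with $w\mid p$ is isomorphic to $K_v$ for two different primes $v$.
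\end{proof}

We use Neukirch's theorem in the following form (\cite[Main Theorem]{Neu}, \cite[Theorem 9.5.5]{NSW}).

\begin{thm}[Neukirch]\label{neu.thm}
Let $G\to Q$ be an epimorphism of finite groups with solvable kernel $N$. Let $\psi\colon G_K\to Q$ be an epimorphism whose kernel has fixed field $K'$, and assume that $|N|$ is prime to $|\mu(K')|$. If the restriction of $\psi$ at every place lifts to $G$, then any finite family of such local lifts is interpolated by an epimorphism $G_K\to G$ lifting $\psi$.
\end{thm}

Taking $Q=1$ and using the Feit--Thompson theorem, a $K$-preadmissible group of order prime to $|\mu(K)|$ is $K$-admissible.

\subsection{Primes and cycles}

Let $E'/E$ be a Galois extension of $p$-adic fields whose group $T$ has order prime to $p$. Then (see \cite[Chap. VII]{NSW})
\begin{equation}\label{module.eq}
E'^*/E'^{*p}\cong\F_p[T]^{[E:\Q_p]}\oplus\F_p\oplus\mu_p(E').
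\end{equation}
By class field theory and the Schur--Zassenhaus theorem, for a finite $\F_p[T]$-module $V$ the epimorphism $G_E\to T$ lifts to an epimorphism onto $V\rtimes T$ if and only if $V$ is a quotient of \eqref{module.eq}.

Let $E_f$ be the unramified extension of $\Q_p$ of degree $f$. The next proposition provides groups that detect two divisibility conditions on $f$ at once.

\begin{prop}\label{test.prop}
Let $a,b,B,N$ be positive integers and $p\nmid N$ a prime. There is a group $G$ of order prime to $N$, with non-metacyclic $p$-Sylow subgroup and all other Sylow subgroups cyclic, such that for $f\le B$:
\[
G\text{ is $p$-realizable over }E_f\iff a\mid f\ \text{ or }\ b\mid f.
\]
\end{prop}

\begin{proof}
Put $c=ab$ and $m=B+3$, and choose a prime $u>\max(N,p,mc)$. By Zsigmondy's theorem there are primes $r_a$ and $r_b$ modulo which $p$ has order $au$ and $bu$ respectively. Take $r_a=r_b$ if $a=b$. Both primes exceed $u$.

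Let $W$ be the field with $p^{cu}$ elements, let $A=\mu_{r_a}\mu_{r_b}\subseteq W^*$ act on $W$ by multiplication, and let $y$ be the automorphism $w\mapsto w^{p^c}$. Then $y$ has order $u$, and acts with order $u$ on both $\mu_{r_a}$ and $\mu_{r_b}$. Hence $T=A\rtimes\langle y\rangle$ is a Frobenius group of order prime to $p$. Set
\[
V=W^m,\qquad G=V\rtimes T.
\]
The assertions on the order and the Sylow subgroups are clear.

Suppose that $f\le B$ and, say, $a\mid f$. Then $p^f$ has order $u$ modulo $r_a$, so some generator of $\langle y\rangle$ acts on $\mu_{r_a}$ as the power $p^f$. Thus $T_a=\mu_{r_a}\rtimes\langle y\rangle$ is a tame Galois group over $E_f$. As $\mu_{r_a}$ fixes no nonzero vector, $V\otimes\overline{\F}_p$ is a sum of $mc$ irreducible $T_a$-modules of dimension $u$. Each of these occurs $u>mc$ times in the regular representation. So $V$ is a quotient of $\F_p[T_a]$, and $V\rtimes T_a$ is a Galois group over $E_f$ by \eqref{module.eq}.

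Conversely, suppose that $f\le B$ and that $V\rtimes T_0$ is a Galois group over $E_f$, where $T_0\le T$. If $T_0$ were cyclic, each irreducible module would occur at most $f+2<m$ times in \eqref{module.eq}. But each constituent of $V$ occurs in $V$ at least $m$ times. So $T_0$ is not cyclic.

Being a tame Galois group, $T_0$ has generators $x,z$ with $zxz^{-1}=x^{p^f}$, and $x\neq1$. An element of $T$ outside $A$ generates a self-normalizing subgroup, so $x\in A$. Say $r_a$ divides the order of $x$. Since $z$ acts on $\mu_{r_a}$ as a power of $y$, we get $p^f\equiv p^{cj}\pmod{r_a}$ for some $j$. Hence $f\equiv cj\pmod{au}$ and $a\mid f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gassmann.thm}]
Clearly (2) implies (1). Assume (1), and suppose that (3) fails for $\sigma,a,b$. By symmetry, assume that the two cycles exist on $\G/\mH$ but not on $\G/\mH'$. Replace $N$ by $N|\mu(K)|$, and choose a prime $p\nmid N\disc(M)$ with Frobenius element $\sigma$. The completions of $K$ and $L$ above $p$ are the fields $E_f$, where $f$ runs over the cycle lengths of $\sigma$ on $\G/\mH$ and $\G/\mH'$. The group of Proposition \ref{test.prop}, with $B=|\G|$, is $K$-preadmissible and hence $K$-admissible. It is not $L$-preadmissible at $p$. This contradicts (1).

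Assume (3), and let $G$ have order prime to $2|\G|\disc(M)$. This order is prime to $|\mu(M)|$, so it suffices to compare preadmissibility at a prime $p$ dividing $|G|$. As $p$ is unramified in $M$, we have $\chi_p(G_K)=\chi_p(G_L)=\Z_p^*$, so the $K$-tame and $L$-tame $p$-groups coincide. Suppose that $G$ is $p$-realizable at two primes of $K$ above $p$, with completions $E_a$ and $E_b$. By (3), $L$ has two primes above $p$ whose completions each contain $E_a$ or $E_b$. All local degrees are prime to $p$, so $G$ is $p$-realizable at both. The argument is symmetric in $K$ and $L$.
\end{proof}

\subsection{The Brauer--Manin obstruction}

Let $X=\SL_n/G$ over $K$. For a field $F\supseteq K$, a point of $X(F)$ defines a homomorphism $\varphi\colon G_F\to G$ up to conjugacy, and every homomorphism arises in this way. The classes in $\Br X$ that vanish at the base point form the group $H^2(G,K^*)$, and the value of such a class $\alpha$ at the point is $\varphi^*\alpha\in\Br F$. Let $B(G,K)\subseteq H^2(G,K^*)$ be the subgroup of unramified classes. For $\alpha\in B(G,K)$, the class $\varphi^*\alpha$ is unramified at every discrete valuation of $F$ that is trivial on $K$.

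Property (BM) has the following consequence (see \cite{DLN}). Suppose that homomorphisms $\varphi_v$ are given at all places, and that $\sum_v\inv_v\varphi_v^*\alpha=0$ for all $\alpha\in B(G,K)$. Then every finite subfamily can be interpolated.

Put $K^{(\ell)}=K\cap\Q(\mu_{\ell^\infty})$. Part (1) below is due to Colliot-Th\'el\`ene \cite{CT14} when the cyclotomic extensions involved are cyclic. Part (2) is due to Lucchini Arteche \cite{LA} when $v\nmid|G|$.

\begin{lem}\label{brauer.lem}
Let $\alpha\in B(G,K)$ have order a power of the prime $\ell$.
\begin{enumerate}
\item The class $\alpha$ comes from $H^2(G,K^{(\ell)*})$ and is killed by $|\mu(K)|$.
\item We have $\varphi^*\alpha=0$ for every prime $v\nmid\ell$ and every $\varphi\colon G_{K_v}\to G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\lambda$ be the image of $\alpha$ in
\[
H^2(G,K^*/\mu(K))=\Hom(G,K^*\otimes\Q/\Z).
\]
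Let $g\in G$ have $\ell$-power order $n$. The restriction of $\alpha$ to $\langle g\rangle$ is given by some $a\in K^*/K^{*n}$, and $\lambda(g)=a\otimes\frac1n$. Pull $\alpha$ back to $K(\mu_n)(t)$ along the Kummer extension generated by $t^{1/n}$. The result is the symbol $(t,a)_n$. It is unramified at $t=0$, so $a$ is an $n$-th power in $K(\mu_n)$. Hence $\lambda$ takes values in
\[
\ker\bigl(K^*\otimes\Q_\ell/\Z_\ell\to K(\mu_{\ell^\infty})^*\otimes\Q_\ell/\Z_\ell\bigr)=H^1(U,\mu_{\ell^\infty}),\qquad U=\chi_\ell(G_K).
\]
This group vanishes if $U$ is procyclic. Otherwise $\ell=2$, $-1\in U$, and it has order $2$. Since $K^{(2)}$ has the same group $U$ as $K$, the nonzero element is then $b\otimes\frac12$ with $b\in K^{(2)*}$. So $\lambda$ is either zero or the image of a class $(\epsilon,b)$ of order at most $2$, where $\epsilon$ is a quadratic character of $G$. After subtracting that class, $\alpha$ comes from $H^2(G,\mu_{\ell^\infty}(K))$. This proves (1).

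(2) Let $p\ne\ell$ be the residue characteristic. The wild inertia subgroup of $G_{K_v}$ has a closed complement \cite[Chap. VII, \S5]{NSW}. Restriction to this complement is injective on the $\ell$-primary part of $\Br K_v$. We may therefore replace $\varphi$ by the tame homomorphism that agrees with it on the complement.

Now $\varphi$ factors through $\Gal(E(\pi^{1/e})/K_v)$, where $\pi$ is a uniformizer, $p\nmid e$, and $E/K_v$ is unramified and contains $\mu_e$. This group is also $\Gal(E(t^{1/e})/K_v(t))$. We obtain a $G$-torsor over $\mathbb G_m$ whose fibre at $t=\pi$ is $\varphi$ and whose fibre at $t=1$ is unramified. The pullback of $\alpha$ to $\mathbb G_m$ extends to $\mathbb P^1$, and so is constant. Thus we may assume that $\varphi$ is unramified. If it sends Frobenius to $g$, then $\inv_v\varphi^*\alpha=\pm v(\lambda(g))\in\Q/\Z$. This is zero because $\lambda(g)$ dies in an extension unramified at $v$.
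\end{proof}

Taking the trivial homomorphism at all places outside $S$, we obtain:

\begin{cor}\label{bm.cor}
Let $G$ satisfy \textup{(BM)} over $K$, and let $S$ be a finite set of primes. A family $(\varphi_v)_{v\in S}$ can be interpolated if
\[
\sum_{v\in S,\ v\mid\ell}\inv_v\varphi_v^*\alpha=0
\]
for every prime $\ell$ dividing $|\mu(K)|$ and every $\alpha\in B(G,K)$ of $\ell$-power order.
\end{cor}

\begin{proof}[Proof of Theorem \ref{exact.thm}]
We first compare preadmissibility at a prime $p$. Tameness gives $\chi_p(G_M)\supseteq1+p\Z_p$, so every metacyclic $p$-group is both $K$-tame and $L$-tame.

Let $w\mid p$ be a prime of $M$ with decomposition group $\langle\sigma\rangle$. The completions of $K$ and $L$ above $p$ are the subfields of the cyclic extension $M_w/\Q_p$ whose degrees are the cycle lengths of $\sigma$. By hypothesis, $M_w$ has degree prime to $p$ over each of them. So if the degree of one completion $E$ divides that of another one $F$, then $E\preceq F$. By (3), $K$ and $L$ have the same preadmissible groups.

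It remains to show that a $K$-preadmissible group $G$ satisfying (BM) is $K$-admissible; the same argument applies to $L$. Only $\ell=2$ matters in Corollary \ref{bm.cor}. If the $2$-Sylow subgroup is metacyclic, choose a local datum with no prime above $2$. Otherwise, choose one with exactly two primes $v_1,v_2$ above $2$. The decomposition group at $2$ is cyclic of odd prime power order, so we may assume that $K_{v_2}$ is an odd degree extension of $K_{v_1}$. Replace $\varphi_{v_2}$ by the restriction of $\varphi_{v_1}$. Since $K^{(2)}=\Q$, every $\alpha\in B(G,K)$ comes from $H^2(G,\Q^*)$ and is killed by $2$. Its invariants at $v_1$ and $v_2$ are therefore equal, and their sum is zero.
\end{proof}

\subsection{Equivalent subfields}

For suitable fields, property (BM) can be dispensed with for all groups but the exceptional ones.

\begin{prop}\label{dyadic.prop}
Suppose that $K$ contains $\sqrt{-1}$ and has a single prime above $2$, and that $\mu(K)$ is a $2$-group. Let $G$ be $K$-preadmissible. If $G$ is not exceptional, or if it satisfies \textup{(BM)} over $K$, then $G$ is $K$-admissible.
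\end{prop}

The proof needs two lemmas. We write $O(G)$ for the largest normal subgroup of odd order. Passing to $G/O(G)$ and returning by Neukirch's theorem is the method of Sonn \cite{Son83}; see also \cite{N2}.

\begin{lem}\label{group.lem}
Suppose that a $2$-Sylow subgroup $P$ of $G$ has generators $x,y$ with $yxy^{-1}=x^t$ and $t\equiv1\pmod4$. If $G$ is not exceptional, then either $G/O(G)\cong P$, or $P$ is abelian and $G/O(G)\cong P\rtimes C_3$.
\end{lem}

\begin{proof}
The commutator subgroup of $P$ is generated by a fourth power, so $P$ has no nonabelian quotient of order $8$. In particular $P$ is not a nonabelian dihedral, semidihedral or quaternion group. A finite group whose $2$-Sylow subgroup is metacyclic, but neither of these types nor homocyclic, has a normal $2$-complement \cite[Theorem 1]{Sam}. So we may assume that $P$ is abelian of rank $2$.

By Walter's theorem \cite{Wal}, $Q=G/O(G)$ has a normal subgroup of odd index which is the direct product of a $2$-group and of nonabelian simple groups with elementary abelian $2$-Sylow subgroups. If a simple factor occurs, then $P\cong C_2\times C_2$ and $G$ is exceptional. Hence $P$ is normal in $Q$. As $O(Q)=1$, a complement to $P$ acts faithfully on $P$, hence on $P/P^2$, and so has order $1$ or $3$.
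\end{proof}

\begin{lem}\label{grunwald.lem}
Let $K$ be as in Proposition \ref{dyadic.prop}, and let $G$ satisfy the conclusion of Lemma \ref{group.lem}. Then every family $(\varphi_v)_{v\in S}$, with $S$ a finite set of primes not above $2$, can be interpolated.
\end{lem}

\begin{proof}
Put $N=O(G)$ and $Q=G/N$. We first enlarge $S$ by primes not dividing $2|G|$. For each conjugacy class of $G$, add a prime with an unramified $\varphi_v$ sending Frobenius into that class. For each prime $r$ dividing $|N|$, add a prime with $\mu_r\not\subseteq K_v$ and take $\varphi_v$ trivial; this is possible since $\mu_r\not\subseteq K$.

Any $\psi\colon G_K\to Q$ interpolating the images of the $\varphi_v$ is now surjective, and the field it cuts out contains no $\mu_r$ with $r$ dividing $|N|$. By Theorem \ref{neu.thm}, it suffices to find such a $\psi$ which lifts to $G$ at every prime outside $S$. If $Q\cong P$, then $\psi$ exists by \cite{HW} and Corollary \ref{bm.cor}, and it lifts because $G\to Q$ splits.

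Let $Q=P\rtimes C_3$. We use the following standard consequence of Poitou--Tate duality. Let $A$ be a finite $G_K$-module with dual $A'$, and let $S'$ be a set of primes disjoint from $S$. Suppose that no nonzero class in $H^1(K,A')$ vanishes at all primes of $S'$. Then any local classes in $H^1(K_v,A)$, $v\in S$, come from a global class that is unramified outside $S\cup S'$.

By the Frattini argument, there is an element $g\in G$ of order $3^e$ which normalizes $P$ and maps to a generator of $Q/P$. Take $A=\Z/3$, and let $S'$ consist of the primes outside $S$, not above $3$, that split completely in $K(\mu_{3^e})$. An element of $K^*$ which is a cube at all primes of $S'$ is a cube in the abelian extension $K(\mu_{3^e})$. It is then a cube in $K$, since $\mu_3\not\subseteq K$. So there is $\theta\colon G_K\to C_3$ with the prescribed restrictions at $S$ which is unramified outside $S\cup S'$.

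Next take $A=P$, with $G_K$ acting through $\theta$, and let $S''$ be the set of all primes outside $S$. As $\sqrt{-1}\in K$, the module $A'$ is split by a cyclic extension of $K$. By Chebotarev's theorem, a class in $H^1(K,A')$ vanishing on $S''$ is inflated from this cyclic extension, and is therefore zero. We obtain $\psi\colon G_K\to Q$ which lifts $\theta$ and has the prescribed restrictions at $S$.

Let $v\notin S$. Either $\theta$ is unramified at $v$, or $v\in S'$ and $K_v^*/K_v^{*3^e}$ is free over $\Z/3^e$. In both cases the restriction of $\theta$ at $v$ lifts to $\langle g\rangle$. The subgroup $P\langle g\rangle$ of $G$ is the fibre product of $Q$ and $\langle g\rangle$ over $C_3$. Hence $\psi$ lifts to $G$ at $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dyadic.prop}]
There is only one prime above $2$, so the $2$-Sylow subgroup of $G$ is $K$-tame. Hence $G$ has a local datum with no prime above $2$. If $G$ satisfies (BM), Corollary \ref{bm.cor} interpolates it. If $G$ is not exceptional, Lemmas \ref{group.lem} and \ref{grunwald.lem} do so, because $\chi_2(G_K)\subseteq1+4\Z_2$.
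\end{proof}

\begin{cor}\label{subfield.cor}
Let $L/k$ be Galois with a $2$-group $\G$ as Galois group, and let $K=L^{\mH}$. Suppose that
\begin{enumerate}
\item[(a)] $L$ has a single prime above $2$;
\item[(b)] $\sqrt{-1}\in K$, and $\mu(K)=\mu(L)$ is a $2$-group;
\item[(c)] the decomposition group of every prime of $k$ not above $2$ has two regular orbits on $\G/\mH$.
\end{enumerate}
Then $K$ and $L$ satisfy assertions \textup{(1)} and \textup{(2)} of Theorem \ref{main.thm}.
\end{cor}

\begin{proof}
By Proposition \ref{dyadic.prop}, it suffices to show that $K$ and $L$ have the same preadmissible groups. At odd $p$ this is Lemma \ref{orbits.lem}. At $p=2$, by (a), preadmissibility over either field means that the $2$-Sylow subgroup is tame for that field. By (b), $\chi_2(G_K)=\chi_2(G_L)=1+|\mu(K)|\Z_2$.
\end{proof}

\section{Constructions}\label{constr.sec}

Sections \ref{explicit.sec} and \ref{towers.sec} verify the hypotheses of Corollary \ref{subfield.cor}, and so complete the proof of Theorem \ref{main.thm}.

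\subsection{Degrees $8$ and $16$}\label{explicit.sec}

Let $i=\sqrt{-1}$, $\theta=\sqrt{3+\sqrt{14}}$ and $\theta'=\sqrt{3-\sqrt{14}}$, so that $\theta\theta'=\sqrt{-5}$. Then $K=\Q(i,\theta)$ and $L=\Q(i,\theta,\theta')$. The group $\G=\Gal(L/\Q)$ is the product of a dihedral group of order $8$ and $C_2$. The subgroup $\mH$ is generated by a noncentral involution. It has two conjugates, each fixing four of the eight points of $\G/\mH$. The maximal abelian subfield of $L$ is $\Q(i,\sqrt5,\sqrt{14})$, and only $2$, $5$ and $7$ ramify.

The classes of $-1$, $5$ and $14$ are independent in $\Q_2^*/\Q_2^{*2}$. So the decomposition group at $2$ maps onto the Frattini quotient of $\G$, which gives (a). The maximal abelian subfield shows that $\mu(L)=\mu_4$, which gives (b).

For (c), first let $D$ be cyclic. If $D$ contains no conjugate of $\mH$, it acts freely, and it has at least two orbits because $|D|\le4$. Otherwise $D$ equals a conjugate of $\mH$, since squares in $\G$ are central. It then has two regular orbits. This covers the unramified primes.

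The field $\Q_5$ contains $i$ and a square root of $14$ congruent to $3$ modulo $5$. For this root $3+\sqrt{14}\equiv1\pmod 5$, so $\theta\in\Q_5$. The completion of $L$ at $5$ is thus $\Q_5(\sqrt5)$, and its group is cyclic.

The field $\Q_7(i,\sqrt{14})$ has degree $4$ and residue field $\F_{49}$. The units $3\pm\sqrt{14}$ are squares in it, so it is the completion of $L$ at $7$. The conjugates of $\mH$ fix $i$ and $\sqrt{14}$, and hence meet the decomposition group trivially. This group therefore acts freely, with two orbits.

\subsection{Towers}\label{towers.sec}

Let $\Omega$ be the maximal pro-$2$ extension of $\Q(i)$ unramified outside $2$. Its Frattini subextension is generated by $\sqrt i$ and $\sqrt{1+i}$. This subextension still has degree $4$ over $\Q_2(i)$, so $\Omega$ has a single prime above $2$. Tate's Euler characteristic formula gives $H^2(\Gal(\Omega/\Q(i)),\F_2)=0$. Thus $\Gal(\Omega/\Q(i))$ is a free pro-$2$ group of rank $2$.

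Fix $m\geq3$ and let $\G=(C_2)^m\wr C_2$. Choose a finite extension $k$ of $\Q(i)$ in $\Omega$ such that the free group $\Gal(\Omega/k)$ has rank greater than $m+1$. One of its basis elements generates $\Gal(k(\mu_{2^\infty})/k)\cong\Z_2$. Send that element to $1$, and the others to generators of $\G$. This defines a $\G$-extension $L/k$ with $\mu(L)=\mu(k)$ a $2$-group. So (a) and (b) hold for every $\mH$.

Let $\mH$ be any subgroup of the first factor $(C_2)^m$ of the base. Half of the points of $\G/\mH$ have stabilizer in the first factor, and half in the second. A cyclic subgroup has order at most $4$, and meets at most one of the two factors nontrivially. It therefore acts freely on at least $2^m\ge8$ points. As $L/k$ is unramified outside $2$, (c) holds. A maximal chain of subgroups of $(C_2)^m$ gives the required tower of length $m$.

\begin{rem}\label{psl.rem}
For every number field $K\ne\Q$, there are infinitely many primes $p$ such that $\PSL_2(p^n)$ is $K$-preadmissible for all odd $n$. If $i\in K$, take any $p\equiv5\pmod8$. Otherwise, take a large $p\equiv3\pmod4$ lying below a prime of $K$ of degree one. In both cases $K$ has two primes above $p$, and the $2$-Sylow subgroup is $K$-tame. The Borel subgroup is a Galois group over every $p$-adic field by \eqref{module.eq}, and the remaining Sylow subgroups are cyclic. So a counterexample to Problem \ref{sonn.prob} has to account for this whole family, which is not known to be realizable over any one number field.
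\end{rem}

\subsection{Degrees $6$ and $12$}\label{a4.sec}

The cyclic cubic field defined by $x^3-11x^2-14x-1$ has conductor $163$ and class number $4$ \cite{Sha}. Its Hilbert class field $M$ is a real $A_4$-extension of $\Q$, ramified only at $163$. The inertia group there has order $3$ and is self-normalizing, so all decomposition groups are cyclic. The polynomial is irreducible modulo $2$, so the decomposition group at $2$ has order $3$.

Let $K$ be a sextic subfield and $L=M$. On the six embeddings of $K$, the nontrivial elements of $A_4$ have cycle types $(2,2,1,1)$ and $(3,3)$. Every element thus has two cycles of length equal to its order, for $K$ as well as for $L$. So condition (3) holds and Theorem \ref{exact.thm} applies.

\section{Arithmetic equivalences}\label{arith.sec}

Arithmetically equivalent fields satisfy condition (3) of Theorem \ref{gassmann.thm}, although they need not be equivalent by admissibility \cite[\S4.3]{N1}. We now turn to local isomorphism and to equivalence by preadmissibility.

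\subsection{Local isomorphism}

Two number fields are locally isomorphic if there is a bijection between their places that preserves the completions.

\begin{prop}
Let $K$ and $L$ be locally isomorphic. Suppose that $\mu(L)=\{\pm1\}$ and that $L$ contains neither $\sqrt2$ nor $\sqrt{-2}$. Then every $K$-admissible group $G$ that satisfies \textup{(BM)} over $L$ is $L$-admissible.
\end{prop}

\begin{proof}
Let $\varphi\colon G_K\to G$ satisfy Schacher's criterion, and transport all its local restrictions to $L$. By Lemma \ref{brauer.lem}, each class in $B(G,L)$ comes from some $\alpha_0\in H^2(G,\Q^*)$. Its local invariants on the transported family are those of $\varphi^*\alpha_0\in\Br K$, so their sum is zero. Now apply (BM).
\end{proof}

\subsection{Preadmissibility and admissibility}

To prove Theorem \ref{pre.thm}, we need to compare $p$-adic fields whose degrees differ by a factor of $p$.

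\begin{lem}\label{jw.lem}
Let $p$ be odd. Let $E$ and $F$ be $p$-adic fields of even degrees over $\Q_p$ with the same residue field. If $[F:\Q_p]\ge2[E:\Q_p]+2$, then $G_E$ is a quotient of $G_F$. In particular $E\preceq F$.
\end{lem}

\begin{proof}
Let $n=[F:\Q_p]$ and let $q$ be the size of the residue field. By Jannsen and Wingberg \cite{JW}, $G_F$ has a presentation with generators $\sigma,\tau,x_0,\dots,x_n$, in which the $x_j$ generate a normal pro-$p$ subgroup, and the relations are $\sigma\tau\sigma^{-1}=\tau^q$ and
\[
x_0^\sigma=\langle x_0,\tau\rangle^g\,x_1^{p^s}[x_1,x_2][x_3,x_4]\cdots[x_{n-1},x_n].
\]
Here $g$ and $s$ are constants, and the word $\langle x_0,\tau\rangle$ becomes trivial when $x_0=1$. The group $G_E$ has a presentation of the same form. Send $\sigma,\tau$ to the corresponding generators of $G_E$. Send $x_0$ and all $x_j$ with $j$ odd to $1$. Send $x_2,x_4,\dots,x_n$ onto the set of $[E:\Q_p]+1$ wild generators of $G_E$. All the relations are respected.
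\end{proof}

Let $\G=C_3\wr C_3$, with base $\langle e_1,e_2,e_3\rangle$, and put $\mH=\langle e_1\rangle$ and $D=\langle e_1,e_2\rangle$. Each $\langle e_j\rangle$ is the stabilizer of $9$ of the $27$ points of $\G/\mH$. A cyclic subgroup has order at most $9$ and acts freely on at least $18$ points, so it has two regular orbits. The group $D$, by contrast, has one regular orbit and six orbits of length $3$. This triple appears in \cite[\S3.2]{N1} as a case with only one split double coset.

\begin{lem}\label{field.lem}
There are a number field $k\supseteq\mu_3$ with exactly two primes $\fp,\fq$ above $3$, and a $\G$-extension $L/k$ unramified outside them, such that:
\begin{enumerate}
\item $k_\fp\cong k_\fq$, and the completions of $L$ are totally ramified over these fields;
\item the decomposition group at $\fp$ is $\G$, and the fixed field of the base is $k_\fp(\mu_9)$;
\item the decomposition group at $\fq$ is $D$, and the completion of $L$ there does not contain $\mu_9$.
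\end{enumerate}
\end{lem}

\begin{proof}
The field $k_1=\Q(\zeta_3,\sqrt7)$ has two primes $\fp,\fq$ above $3$, both with completion $F_0=\Q_3(\zeta_3)$. The space $F_0^*/F_0^{*3}$ has dimension $4$. Choose $u_1,u_2$ such that $\zeta_3,u_1,u_2$ span a hyperplane that misses the class defining the unramified cubic extension.

Choose $c\in k_1^*$ which, modulo cubes, is $\zeta_3$ at $\fp$ and $1$ at $\fq$. Put $k_1'=k_1(c^{1/3})$. Choose $d\in k_1'^*$ which, modulo cubes, is $1-\zeta_9$ at the prime above $\fp$, and is $u_1,u_2,1$ at the three primes above $\fq$. Let $L_1$ be generated over $k_1'$ by the cube roots of the three conjugates of $d$. Its Galois group over $k_1$ is a subgroup of $\G$.

The norm of $1-\zeta_9$ to $F_0$ is $1-\zeta_3$, which is not a cube in $F_0(\zeta_9)$. So $1-\zeta_9$ generates a free $\F_3[C_3]$-module modulo cubes, and the decomposition group at $\fp$ is all of $\G$. The local Frattini subextension is $F_0(\zeta_9,(1-\zeta_3)^{1/3})$. It is totally ramified, and hence so is $\fp$. At $\fq$ the decomposition group is conjugate to $D$, and the completion is $F_0(u_1^{1/3},u_2^{1/3})$. Adjoining $\zeta_9$ to it gives a totally ramified extension of $F_0$ of degree $27$.

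We remove the other ramification by base change. By weak approximation and Krasner's lemma, there is an extension $k/k_1$ of degree $81$ in which $\fp$ and $\fq$ are inert, and such that $k\otimes k_{1,v}\cong L_1\otimes k_{1,v}$ for every other prime $v$ that ramifies in $L_1$. Take $L=kL_1$. The primes above such $v$ split completely in $L/k$. At $\fp$ and $\fq$ the base change is unramified, so the stated properties hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pre.thm}]
Take $L/k$ as in Lemma \ref{field.lem} and put $K=L^{\mH}$. Let $E$ be the completion of $L$ above $\fq$. The completions of $K$ above $3$ are:
\begin{itemize}
\item one field $F\supseteq\mu_9$ with $[F:\Q_3]=3[E:\Q_3]$;
\item one copy of $E$;
\item six subfields $E^{(j)}$ of index $3$ in $E$.
\end{itemize}
Those of $L$ are one field above $\fp$ and nine copies of $E$. All of these fields have even degree and the same residue field.

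\emph{The preadmissible groups agree.} At $p\neq3$ this is Lemma \ref{orbits.lem}. At $p=3$, Lemma \ref{jw.lem} gives $E^{(j)}\preceq E\preceq F$. Together with Lemma \ref{tame.lem}, this shows that over either field a group is preadmissible at $3$ if and only if it is $3$-realizable over $E$.

\emph{The separating group.} Let $V$ be the maximal elementary abelian $3$-quotient of $G_E$, let $R$ be the kernel of $G_E\to V$, and put
\[
G=G_E/R^3[R,G_E].
\]
This is a finite $3$-group of class two with Frattini quotient $V$, of rank $\delta=[E:\Q_3]+2$. (Groups of class two give Brauer--Manin obstructions in a similar way in \cite{Dem}.) In what follows, cohomology has coefficients in $\F_3$.

Comparing inflation--restriction sequences shows that $H^2(V)\to H^2(G)$ and $H^2(V)\to H^2(G_E)\cong\F_3$ have the same kernel. Cup products and Bocksteins of classes in $H^1(G)=H^1(G_E)$ come from $H^2(V)$. By local duality, they therefore span a line $\F_3\alpha$ in $H^2(G)$, and the cup product on $H^1(G)$ is nondegenerate. Over a $3$-adic field containing $\mu_3$, the Bockstein vanishes if and only if the field contains $\mu_9$. So $\alpha$ is the Bockstein of a class in $H^1(G)$.

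\emph{The group $G$ is not $K$-admissible.} Let $\varphi\colon G_K\to G$ be a homomorphism, and suppose that $\varphi^*\alpha$ is nonzero at a place $v$. By nondegeneracy, $H^1(G)\to H^1(G_{K_v})$ is injective, so $\dim H^1(G_{K_v})\ge\delta$. This leaves only $K_v=E$ and $K_v=F$. The second is excluded, since $\mu_9\subseteq F$ and $\alpha$ is a Bockstein.

Now suppose that $\varphi$ satisfies Schacher's criterion. It is surjective on two decomposition groups. As $G$ needs $\delta$ generators, these are $G_E$ and $G_F$. The map $H^1(G)\to H^1(G_E)$ induced by $\varphi$ is then bijective, so some cup product pulls back to a nonzero class. Hence $\varphi^*\alpha$ is nonzero at $E$. Since $\mu_3\subseteq K$, it defines a class in $\Br K$ with exactly one nonzero invariant. This contradicts the reciprocity law.

\emph{The group $G$ is $L$-admissible.} Choose three of the nine primes of $L$ above $\fq$. Identify their completions with $E$ over $k$, and prescribe the quotient map $G_E\to G$ at each. The group $B(G,L)$ is $3$-primary, and $L^{(3)}=\Q(\zeta_3)\subseteq k$. By Lemma \ref{brauer.lem}, each of its elements is killed by $3$ and has the same invariant at the three primes. These invariants sum to zero. By \cite{HW} and Corollary \ref{bm.cor} the family can be interpolated, and Schacher's criterion applies.
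\end{proof}

\end{document}
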